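# Isochronous polynomial Hamiltonians beyond homogeneous nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Yang classified the isochronous complex Hamiltonians with one nonlinear homogeneous component. We classify those with two components of arbitrary degrees, and those with three components of degrees $n_1,n_2,n_3$ with $\gcd(n_1-2,n_2-2,n_3-2)\le4$. The proofs rest on two obstructions valid for all polynomials. In the real case we classify the isochronous centers with at most three components, and those with $\deg H\le7$. This proves the Jarque–Villadelprat conjecture for systems of degree six.

## 1. Introduction

Let $H\in\mathbb C[x,y]$ have a nondegenerate critical point $O$, with vanishing cycle $\gamma_h$ on $L_h=\{H=h\}$. The period function of the system $\dot x=H_y,\ \dot y=-H_x$ is
$$T(h)=\oint_{\gamma_h}\omega,\qquad \omega=\frac{dx}{H_y}.$$
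It is holomorphic and nonzero at $h=H(O)$. The point $O$ is *isochronous* if $T$ is constant. This property is preserved by polynomial automorphisms and by $H\mapsto aH+b$ with $a\neq0$.

Unless stated otherwise, $O$ is the origin and $H=H_2+H_3+\cdots$, with $H_n$ homogeneous of degree $n$. The nonzero $H_n$ with $n\ge3$ are the *nonlinear components*. We call $H$ *one-sided* if its monomials $x^iy^j$ other than $xy$ all have $i>j$, or all have $i<j$.

### Previous results

Dong and Yang [DY] proved that $xy+H_n$ is isochronous if and only if it is one-sided. This extended the low-degree computations of [CR, AGR]. For several components, Llibre and Romanovski [LR] obtained conditions when $\deg H=4$, and [AGR] gives sufficient conditions in some further low degrees.

For general $H$ of degree $n\ge3$, Gavrilov [Ga] excluded nondegenerate semi-weighted homogeneous polynomials. Dong [Do] showed that $H_n$ must have a linear factor of multiplicity at least $n/2$.

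A real center with exactly one nonlinear component is never isochronous [CD, GGMM]. Cima, Mañosas and Villadelprat [CMV] classified the real isochronous centers with $\deg H=4$. Jarque and Villadelprat [JV] showed that there are none with $\deg H=5$. The conjecture named after them says that there are none when $\deg H$ is odd, that is, when the system has even degree. For $\deg H\ge7$, the results I know of [CRZ, LR, CP] impose extra conditions on the components or coefficients.

### New results

If $H$ has three nonlinear components, of degrees $n_1<n_2<n_3$, put $N=\gcd(n_1-2,n_2-2,n_3-2)$.

**Theorem 1.** *Suppose that $H$ has one or two nonlinear components of arbitrary degrees, or three with $N\le4$. The origin is isochronous if and only if, up to a linear change of coordinates and a constant factor, $H$ is one of the following:*

1. *a one-sided polynomial;*
2. *$x^2+(y+x^k)^2$, with $k\ge2$;*
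3. *$xY+(\lambda+x)Y^2$, with $Y=y+x^2$ and $\lambda\in\mathbb C$;*
4. *$xK+(1+u)K^2$, with $K=(1+u)y+\lambda x$, $u\in\{x,x^2\}$ and $\lambda\in\mathbb C$;*
5. *one of the three sextics*
$$(1+x)^3(1-x)y^2+x(1+x)y,\qquad (1+x)^3\left(1-\tfrac x3\right)y^2+x(1+x)y,$$
$$(1+x)^3\left(1-\tfrac x3\right)y^2+\tfrac12x(1-x^2)y-\tfrac3{16}x^2 .$$

With one component only type 1 occurs, which is the theorem of [DY]. With two components only types 1 and 2 occur. Theorem 1 also covers every $H$ of degree $3$, $4$ or $5$. Some members of the list are well known; the new assertion is its completeness.

The bound on $N$ cannot be raised with the same list: Proposition 10 gives further isochronous examples for every $N\ge5$ with $N\equiv1,2\pmod4$. I do not classify the complex three-component case for $N\geq5$, although the proof reduces it to one explicit shape.

The next two theorems allow any number of components. Let $\Delta$ be the convex hull of $(0,0)$ and the exponents of $H$. A *weight* is a pair $w=(\alpha,\beta)\in\mathbb Z^2$ with $\alpha+\beta>0$. Put
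$$n_w=\max_{(i,j)\in\Delta}(\alpha i+\beta j),\qquad d_w=\frac{n_w}{\alpha+\beta},\qquad d=\max\{s:(s,s)\in\Delta\}=\min_w d_w .$$
If $n_w>0$, let $H_w$ be the sum of the terms of $H$ of weight $n_w$. It is a monomial times $f(x^py^q)$, where $f$ is a polynomial and $(p,q)$ is primitive and orthogonal to $w$. Let $\mu_w$ be the largest multiplicity of a nonzero root of $f$, or $0$ if there is none.

**Theorem 2.**

*(a) If $H$ has an isochronous point anywhere in $\mathbb C^2$, then either $d\le1$, or $\mu_w>d_w$ for some weight $w$.*

*(b) Let $H=H_2+\dots+H_n$ have degree $n\ge3$, with $H_2$ nondegenerate and $\mu_w\le d_w$ for all $w$. (The last condition holds, for example, if all $\mu_w\le1$.) Then the origin is isochronous if and only if $H$ is one-sided.*

*(c) If $H$ has degree $n\ge3$ and an isochronous point, then $H_n$ has a linear factor of multiplicity strictly greater than $n/2$.*

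**Theorem 3.** *At an isochronous point, the two branches of the critical level curve lie on different irreducible components of that curve.*

**Theorem 4.** *Let $H\in\mathbb R[x,y]$ have a real center at the origin, with $H(0)=0$.*

*(a) Suppose that $H$ has at most three nonlinear components, of arbitrary degrees. The center is isochronous if and only if $H=\pm\big(x^2+(y+\lambda x^k)^2\big)$ in suitable real linear coordinates, with $\lambda\in\mathbb R$ and $k\ge2$.*

*(b) Suppose that $\deg H\le7$. The center is isochronous if and only if $H=\pm(P_1^2+P_2^2)$ for a real polynomial automorphism $(P_1,P_2)$.*

*In particular, no real planar Hamiltonian system of degree six has an isochronous center.*

Part (b) is false for $\deg H=8$; see the end of Section 6. It also shows that the "trivial" isochronous centers of quintic systems described in [BLM] are the only ones.

## 2. Two monodromy arguments

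The use of monodromy in this problem goes back to [Ga]. We need three standard facts about a morphism from a smooth projective surface onto a smooth curve. Homology has rational coefficients.

* **Local invariant cycles** [BBD, 6.2.9]. The first cohomology of a special fiber surjects onto the local monodromy invariants in the first cohomology of a nearby fiber.
* **Semisimplicity** [De, 4.2.6]. The global monodromy representation on the first homology of a smooth fiber is semisimple.
* **Semistable reduction with marked points** [ACG, Ch. X]. Puncture the fibers along a horizontal divisor. A power of each local monodromy is then a product of Dehn twists, all of the same sign, about disjoint curves in the punctured fiber.

Blow up points at infinity of $\mathbb P^1\times\mathbb P^1\supset\mathbb C^2$ to obtain a surface $X$ on which $H$ is a morphism to $\mathbb P^1$. Any such $X$ will do. The boundary $X\setminus\mathbb C^2$ is a tree of smooth rational curves with normal crossings. For generic $h$, the fiber $\bar L_h\subset X$ is the smooth compactification of $L_h$.

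A *corner* is a point $P$ where a component $E$ of $H^{-1}(\infty)$ meets a boundary component $D$ on which $H$ is nonconstant. Choose local coordinates $(a,b)$ at $P$ with $E=\{a=0\}$, $D=\{b=0\}$ and $H=a^{-m}$. Write
$$\Theta=\frac{dx\wedge dy}{H}=\theta(a,b)\,\frac{da}a\wedge\frac{db}b .$$
Let $\rho_P$ be the constant term of the Laurent series $\theta$.

For large $|h|$, the punctures of $L_h$ are the points $(a,0)$ near the corners with $a^{-m}=h$. Since $dH\wedge\omega=-dx\wedge dy$, we have $\omega=\theta\,db/(mb)$ on the fibers. Therefore the residue of $\omega$ at such a puncture is a convergent Laurent series in $a$, with constant term $\rho_P/m$.

The next result refines the observation of [Do] that isochronicity forces $\omega$ to have a pole.

**Proposition 5.** *If $H$ has an isochronous point of period $T$, then $T/2\pi i\in\sum_P\mathbb Q\,\rho_P$.*

*Proof.* Continue the vanishing cycle to a cycle $\gamma$ on $L_h$ with $|h|$ large. Let $M$ be the monodromy around $\infty$. By analytic continuation, every $M^k\gamma$ has period $T$.

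The fiber $H^{-1}(\infty)$ is a forest of rational curves, so its first cohomology vanishes. By the local invariant cycle theorem, the characteristic polynomial $\chi$ of $M$ on $H_1(\bar L_h)$ satisfies $\chi(1)\ne0$.

The cycle $\chi(M)\gamma$ vanishes in $H_1(\bar L_h)$, so it is a rational combination of loops around punctures. Hence $\chi(1)T/2\pi i$ is a fixed rational combination of the residues of $\omega$. This is an identity of Puiseux series in $1/h$. Taking constant terms proves the claim. ∎

*Proof of Theorem 3.* Let the critical value be $0$, and fix a generic $h$ near $0$. Let $U\subset H_1(L_h)$ be the span of the global monodromy orbit of $\gamma=\gamma_h$. Every cycle in $U$ has constant period.

Let $M$ now be the monodromy around $0$. By semistable reduction there is $k\geq1$ such that $\mathcal N=M^k-1$ has the form
$$\mathcal N\varepsilon=\pm\sum_j m_j(\varepsilon\cdot c_j)c_j\quad\text{on }H_1(L_h),\qquad m_j>0 .$$
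If $\mathcal N\varepsilon$ vanishes in $H_1(\bar L_h)$, then $0=\varepsilon\cdot\mathcal N\varepsilon=\pm\sum m_j(\varepsilon\cdot c_j)^2$. In that case $\mathcal N\varepsilon=0$ already in $H_1(L_h)$.

Suppose both branches lie on one irreducible component of $L_0$. This component is reduced. So outside a Milnor ball at $O$ we can join the two branches by a path in $L_0$ along which $dH\ne0$. Move the path to $L_h$ and close it by an arc across the vanishing annulus. Call the resulting cycle $\delta$. The family is trivial along the path, so the local Picard–Lefschetz formula gives $M\delta=\delta\pm\gamma$. Hence $\mathcal N\delta=\pm k\gamma$.

By semisimplicity, the image $\bar U$ of $U$ in $H_1(\bar L_h)$ has an invariant complement $U'$. Write $\delta=\delta'+\varepsilon$, with $\delta'\in U$ and with the image of $\varepsilon$ in $U'$. The image of $\mathcal N\varepsilon=\pm k\gamma-\mathcal N\delta'$ lies in $\bar U\cap U'=0$. Thus $\mathcal N\varepsilon=0$, and $\mathcal N\delta'=\pm k\gamma$.

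But $\delta'$ has constant period, so $\mathcal N\delta'$ has period $0$. This contradicts $T\ne0$. ∎

## 3. The Newton polygon

The following estimate is an analogue at infinity of the multiplicity criterion for Varchenko's adapted coordinates [Va].

**Lemma 6.** *Let $P\in E$ be a corner with $\rho_P\ne0$, and let $v=\operatorname{ord}_E$. Then $w=(\alpha,\beta)=(-v(x),-v(y))$ is a weight with $n_w>0$. If $d_w>1$, the monomial $x^py^q$ associated with $w$ is constant on $E$, and its value is a nonzero root of $f$ of multiplicity greater than $d_w$.*

*Proof.* Put $\ell=1+v(dx\wedge dy)$. Since $\rho_P\neq0$, we have $v(\theta)\le0$, that is,
$$\ell\le v(H)<0 .$$
Every form $d\log F\wedge d\log G$ has at most a simple pole along $E$. For $\Lambda=d\log x\wedge d\log y$ this gives
$$\epsilon:=1+v(\Lambda)=\ell+\alpha+\beta\ge0 .$$
Thus $\alpha+\beta>0$. Also $n_w\ge-v(H)>0$.

Put $u=x^py^q$, so that $v(u)=0$. Complete $u$ to a basis $(t,u)$ of the group of Laurent monomials, with $v(t)>0$. Then $H=t^{-k}G(t,u)$, where $G\in\mathbb C[t,u^{\pm1}]$, $kv(t)=n_w$, and $G(0,u)$ is a power of $u$ times $f(u)$.

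Let $\mu$ be the multiplicity of $u|_E$ as a root of $f$, with $\mu=0$ if $u|_E$ is nonconstant or is not a root. Then $v(\partial_u^\mu G)=0$. For any nonzero rational function $F$ we have
$$d\log t\wedge d\log F=\pm\frac{u\,\partial_uF}{F}\,\Lambda ,$$
and therefore $v(\partial_uF)\ge v(F)-\epsilon$. Applying this $\mu$ times gives
$$v(H)+n_w=v(G)\le\mu\epsilon .$$
If $\mu\le d_w$, the right side is at most $d_w\ell+n_w$. Then $\ell\le v(H)\le d_w\ell$, and $\ell<0$ forces $d_w\le1$. ∎

We also need a series for $T$. Let $H=xy+G$, where $G$ is a multiple of $x^2$ or of $y^2$ plus terms of order at least $3$. Choose a small torus $|x|=\epsilon_1$, $|y|=\epsilon_2$ on which $|G|<|xy|/2$. For $|x|=\epsilon_1$ and small $h$, Rouché's theorem gives a single root $y(x,h)$ of $H=h$ in $|y|<\epsilon_2$. Its graph represents $\gamma_h$. Integrating $dx\wedge dy/(H-h)$ over the torus gives, for a suitable orientation,
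$$T(h)=2\pi i\sum_{k\ge0}h^k\operatorname{CT}\frac{xy}{H^{k+1}}.\tag{1}$$
Here CT is the constant term of the expansion in powers of $G/xy$.

*Proof of Theorem 2.* (a) By Proposition 5, some $\rho_P$ is nonzero. Apply Lemma 6.

(b) If $H$ is one-sided, no positive power of $G/xy$ contains a monomial $x^ky^k$. So (1) gives $T=2\pi i$.

Conversely, let the origin be isochronous. Nondegeneracy gives $d\ge1$, so (a) gives $d=1$. Choose $w$ with $d_w=1$, say with $\beta\ge\alpha$. Every exponent $(i,j)$ of $H$ satisfies
$$(\alpha+\beta)(i+j-2)+(\beta-\alpha)(j-i)\le0 .$$
Since $n\geq3$, we have $\beta>\alpha$. Hence $i>j$ unless $(i,j)=(1,1)$. This argument shows in general that *$d=1$ and $n\geq 3$ imply that $H$ is one-sided.*

(c) In generic linear coordinates, $\Delta$ is the triangle with vertices $(0,0),(n,0),(0,n)$. Then $d=n/2>1$, and only weights proportional to $(1,1)$ have $\mu_w>0$. Apply (a). ∎

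The factor in (c) is unique up to a scalar, so it can be taken real when $H$ is real. Call linear coordinates *prepared* if this factor is $x$ or $y$. In prepared coordinates $\mu_{(1,1)}\le d_{(1,1)}$.

When there are three nonlinear components, write $n_k=2+Nr_k$ and put
$$\mathcal S=\operatorname{span}_{\mathbb C}(1,u^{r_1},u^{r_2},u^{r_3}).$$
We shall use the following fact.

$(*)$ *Three linearly independent elements of $\mathcal S$ have at most one common zero.*

Indeed, their vanishing determines the vector $(1,u^{r_1},u^{r_2},u^{r_3})$. This vector determines $u$, because $\gcd(r_1,r_2,r_3)=1$.

**Lemma 7.** *Let the origin be isochronous, the coordinates prepared, $d>1$, and $\mu:=\mu_w>d_w$. After possibly exchanging $x$ and $y$, the weight $w$ is a positive multiple of $(-q,p)$ with $p>|q|$ coprime. Write $H_w=x^iy^jf(x^py^q)$ with $f(0)\ne0$. Then*
$$\deg H\ge i+j+\mu(p+q),\tag{2}$$
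*and the following hold.*

*(a) If $q<0$, then $q=-1$ and $j\ge\mu$.*

*(b) If $\mu=2$, then $H=C(x)y^2+B(x)y+A(x)$ with $C\ne0$ and $\deg C\le1$.*

*(c) Suppose that $\mu\ge3$ and that $H$ has at most three nonlinear components. Then it has exactly three, $\mu=3$, $d_w\geq2$, $p>3q\ge0$, and $p+q$ divides $N$. With $z=x/y$ and $u=(x^py^q)^{N/(p+q)}$,*
$$H=y^2F(z,u),\qquad F=\sum_{k\ge0}z^kf_k(u),\qquad f_k\in\mathcal S.\tag{3}$$
*The polynomial $f_0$ has four terms and exactly one root $u_0$ of multiplicity at least $3$. Its multiplicity is $3$.*

*Proof.* The weight is not proportional to $(1,1)$, so we may assume $\beta>\alpha$. This gives the stated form of $w$. Inequality (2) follows from $\deg f\ge\mu$. Note that $d_w=(pj-qi)/(p-q)$.

(a) Since $H_w$ is a polynomial, $j\ge\mu|q|$. Hence $\mu>d_w\ge\mu p|q|/(p+|q|)$, which forces $|q|=1$.

(b) Since $d>1$, the polynomial $H$ contains a monomial $x^ky^l$ with $l\ge\max(k,2)$. If $q\ge0$, this gives $d_w\ge l\ge2$, which is impossible. So $q=-1$, $p\ge2$, $j\geq2$, and $i+pj\le2p+1<3p$. Thus $j=2$, and every monomial of $H$ has $(1,p)$-weight at most $2p+1$. The claim follows.

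(c) The terms of $H_w$ have distinct total degrees, so $f$ has at most four terms. By the Vandermonde determinant, a nonzero root has multiplicity less than the number of terms. Hence $\mu=3$, and the terms of $H_w$ have degrees $2,n_1,n_2,n_3$. In particular $p+q$ divides $N$, and $i+j=2$.

Now $d_w>1$ forces $(i,j)=(0,2)$, and (a) gives $q\ge0$. So $2\le d_w=2p/(p-q)<3$, whence $p>3q$.

Every monomial of $H$ is $y^2u^rz^k$ with $r\in\{0,r_1,r_2,r_3\}$. Comparing its weight with that of $y^2$ gives $k\ge0$. This proves (3).

Finally, let $\mathcal E=u\,d/du$. At a triple root, the elements $f_0,\mathcal Ef_0,\mathcal E^2f_0$ of $\mathcal S$ vanish to orders $3,2,1$. They are therefore independent, and $(*)$ gives uniqueness. ∎

## 4. Hamiltonians quadratic in $y$

In this section $H=C(x)y^2+B(x)y+A(x)$ with $C\ne0$.

**Lemma 8.** *Suppose that the origin is isochronous and $\deg C\le1$. There are $\kappa\ne0$ and $Y=y+\phi(x)$, with $\phi$ a polynomial and $\phi(0)=0$, such that*
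$$H=CY^2+\kappa x^2\quad(\deg C=0),\qquad H=CY^2+\kappa xY\quad(\deg C=1).$$
*If $H$ is real, so are $\phi$ and $\kappa$.*

*Proof.* If $C$ is constant, complete the square: $H=CY^2+V(x)$. If $m=\deg V\ge3$, then in the coordinates $(x,Y)$ we have $d=2m/(m+2)>1$ and all $\mu_w\le1$. This contradicts Theorem 2(a).

If $\deg C=1$, write $B=2C\psi+b$ with $b$ constant. In the coordinates $\xi=C(x)$, $\eta=y+\psi(x)$,
$$H=\xi\eta^2+b\eta+V(\xi).$$
If $m=\deg V\ge2$, then $d=2m/(m+1)>1$ and each $H_w$ has at most two terms. This again contradicts Theorem 2(a). So $H$ has degree one in $x$ when written in $x$ and $Y=\eta-\psi(0)$. It has no constant or linear terms, which gives the stated form. ∎

Now suppose $C(0)\ne0$. On $L_h$ we have $H_y^2=B^2-4AC+4hC$. If $B^2-4AC=R^2$ for a polynomial $R$, then $R$ has a simple zero at $0$ and, up to sign,
$$T(h)=\oint_{|x|=\epsilon}\frac{dx}{\sqrt{R^2+4hC}}=2\pi i\sum_{k\ge0}\binom{-1/2}{k}(4h)^k\operatorname*{Res}_{x=0}\frac{C^k\,dx}{R^{2k+1}}.\tag{4}$$
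The next lemma is a global form of the classical involution criterion (compare [CMV]).

**Lemma 9.** *Suppose that the origin is isochronous and $C(0)\ne0$. Then $B^2-4AC=R^2$ for a polynomial $R$. Put*
$$W=\frac{R^2}{C},\qquad g=\frac{2W}{RW'},\qquad\text{so that } g(0)=\frac1{R'(0)}\neq0 .$$

*(a) In the local coordinate $s=R/\sqrt C$, we have $g(s)+g(-s)=2g(0)$.*

*(b) On every fiber of $W:\mathbb P^1\to\mathbb P^1$, counted with multiplicities, the values of $g$ form a multiset symmetric about $g(0)$.*

*(c) Let $\deg C\ge2$. Then $g$ vanishes at every pole of $W$ that is not a finite zero of $R$, and $W$ has at least one pole that is a finite zero of $R$. Such a pole is a root of $C$ of multiplicity at least $3$.*

*Proof.* Neither branch of $L_0$ at the origin is vertical. By Theorem 3, $H$ has two factors of positive degree in $y$. So its discriminant is a square.

(a) We have $W=s^2$ and $dx/\sqrt C=g\,ds$. The residue in (4) is therefore the coefficient of $s^{2k}$ in $g$.

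(b) Let $\Phi(W,Z)$ be the monic minimal polynomial of $g$ over $\mathbb C(W)$. By (a), $2g(0)-g$ is also a root. Hence $\Phi(W,2g(0)-Z)=\pm\Phi(W,Z)$. On a generic fiber of $W$, the function $g$ takes each root of $\Phi$ equally often. This proves (b) for generic fibers, and the rest follows by continuity.

(c) At a finite pole $x_0$ of $W$ of order $m$,
$$g\sim-\frac{2(x-x_0)}{mR(x)}.\tag{5}$$
So $g(x_0)=0$ if $R(x_0)\neq0$. If $\infty$ is a pole of $W$, then $\deg R\ge2$, and $g=O(x/R)$ vanishes there. By (b), $g$ cannot vanish at all the poles of $W$. At a pole which is a zero of $R$ we have $\operatorname{ord}C>2\operatorname{ord}R\geq2$. ∎

## 5. Proof of Theorem 1

### Sufficiency

Type 1 was treated using (1). Type 2 is quadratic after a polynomial automorphism. Type 3 is one-sided in the coordinates $(x,Y)$.

For types 4 and 5, direct expansion gives $R=x(1+u)$, where $u=x$ in type 5. Also $C=(1+u)^3C_1$, with $C_1=1$ in type 4 and $\deg C_1=1$ in type 5. For $k\ge1$,
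$$\frac{C^k}{R^{2k+1}}=\frac{C_1^k(1+u)^{k-1}}{x^{2k+1}} .$$
The numerator has degree less than $2k$, so (4) is constant.

### Necessity

Use prepared coordinates. If $d=1$, then $H$ is one-sided. Otherwise Theorem 2(a) gives a weight to which Lemma 7 applies, with $\mu\ge2$.

**Case $\mu=2$.** Apply Lemma 8. After a linear change of $y$, we may assume $\phi=O(x^2)$.

Suppose $H=CY^2+\kappa x^2$. Then $\phi\ne0$. If $\phi$ has at least two terms, let $l<k$ be its two largest exponents. Then $H$ contains $x^ly$, $x^ky$, $x^{k+l}$ and $x^{2k}$, which have four distinct degrees greater than $2$. So $\phi$ is a monomial, and rescaling gives type 2.

Suppose $H=(c_0+c_1x)Y^2+\kappa xY$ with $c_1\ne0$. If $\phi=0$, then $H$ is one-sided. Otherwise let $\phi=\sum\phi_lx^l$ have degree $k\ge2$. The monomials $xy^2$, $x^{k+1}y$ and $x^{2k+1}$ occur in $H$. So its nonlinear components have degrees $3$, $k+2$ and $2k+1$.

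If $k\ge3$, the degrees $k+1$ and $2k$ are absent. The coefficients of $x^ky$ and $x^{2k}$ give
$$c_0\phi_k+c_1\phi_{k-1}=c_0\phi_k+2c_1\phi_{k-1}=0,$$
so $c_0=0$. Each term $x^l$ of $\phi$ now produces the monomial $x^{l+1}y$ in $H$, which forces $\phi=\phi_kx^k$. But then $H$ contains $\kappa\phi_kx^{k+1}$, a contradiction. Hence $k=2$, and rescaling gives type 3.

**Case $\mu=3$.** If $q\ge1$, Lemma 7(c) gives $N\ge p+q\ge5$. This is the only place where we use $N\le4$. So $(p,q)=(1,0)$, and
$$H=f_0(u)y^2+xf_1(u)y+x^2f_2(u),\qquad u=x^N,\qquad f_k\in\mathcal S .$$
By Lemma 9, $R=x\,e(u)$ with $e^2=f_1^2-4f_0f_2$. Here $e$ is a polynomial in $u$, because $R/x$ is a square root of a polynomial in $x^N$ with nonzero constant term.

Rescale $x$, $y$ and $H$ so that $u_0=-1$ and $e(0)=f_0(0)=1$. Then $W=x^2e^2/f_0$, the function $g$ depends only on $u$, and $g(0)=1$.

*Step 1: the poles of $W$.* By Lemma 9(c) and the uniqueness of the triple root, $e$ has a simple zero at $-1$. So does $f_1$, since $f_1^2=e^2+4f_0f_2$. Hence $f_0,\mathcal Ef_0,f_1$ are independent. By $(*)$, every other common root of $e$ and $f_0$ is a simple root of $f_0$. Consequently *every root of $e$ other than $-1$ gives zeros of $W$.*

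The function $W$ has $N$ simple poles over $u=-1$. By (5), $g$ takes at each of them the value
$$g_1=\frac{2}{Ne'(-1)} .$$
At every other pole $g=0$. Lemma 9(b) leaves two possibilities:
$$(\deg W,\,g_1)=(N,1)\qquad\text{or}\qquad(\deg W,\,g_1)=(2N,2).\tag{6}$$

*Step 2: $e=1+u$.* Suppose $e$ has a root $u_1\ne-1$. Then $W$ has a double zero at $0$ and vanishes at the $N$ points over $u_1$. So the second alternative in (6) holds, and $N\ge2$.

If $N$ is even, then $s$ is odd in $x$ and $g$ is even in $x$. Lemma 9(a) gives $g\equiv1$, contradicting $g_1=2$.

If $N$ is odd, then $N\ge3$. The zeros of $W$ in $\mathbb C^*$ come in groups of $N$, so the remaining $N-2$ zeros are at $\infty$. There $g=O(x/R)$ vanishes. The values of $g$ on $W^{-1}(0)$ are thus $1$ twice, $0$ repeated $N-2$ times, and one value repeated $N$ times. This multiset is not symmetric about $1$, contradicting Lemma 9(b).

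So $e=1+u$ and $g_1=2/N$. Every root of $f_0$ other than $-1$ now gives poles of $W$ of its full multiplicity. By (6), either $N=2$ and $f_0=e^3$, or $N=1$ and $f_0=e^3(1+cx)$ for some $c\in\mathbb C$.

*Step 3: the remaining coefficients.* We have $(f_1/e)^2\equiv1\pmod e$. Replacing $y$ by $-y$ if necessary, write $f_1=e+e^2\psi$ with $\psi$ a polynomial. A substitution $y\mapsto y+\nu x$ adds $2\nu f_0$ to $f_1$, so we may assume $\deg f_1<\deg f_0$. Then
$$\deg\psi\le\deg f_0-3,\qquad 4f_2=\psi\,(2+e\psi)\,e^3/f_0 .$$
If $f_0=e^3$, then $\psi=2\lambda$ is constant and we obtain type 4.

Otherwise $N=1$, $c\ne0$, $\psi=\psi_0+\psi_1x$, and
$$f_0=1+(3+c)x+(3+3c)x^2+(1+3c)x^3+cx^4 .$$
One of $x,x^2,x^3$ is missing from all the $f_k$. It is not $x$, because $f_1^2-4f_0f_2=(1+x)^2$.

* If $x^2$ is missing, then $c=-1$. The coefficients of $x^2$ in $4f_2$ and $f_1$ are $\psi_1^2/c$ and $\psi_0+2\psi_1$. So $\psi=0$.
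* If $x^3$ is missing, then $c=-1/3$, and the coefficient of $x^3$ in $f_1$ gives $\psi_1=0$. Since $f_2$ has no pole at $x=3$, we get $\psi_0\in\{0,-1/2\}$.

These are the three sextics of type 5. ∎

For arbitrary $N$, the proof shows that an isochronous three-component Hamiltonian outside the list has the shape (3) with $p>3q\ge3$. Such Hamiltonians exist.

**Proposition 10.** *Let $q\ge1$, $p\in\{3q+1,3q+2\}$ and $u=x^py^q$. Then the origin is isochronous for*
$$H=xy(1+u)+y^2(1+u)^3 .$$

*Proof.* In (1),
$$\frac{xy}{H^{k+1}}=\sum_{l\ge0}\binom{-k-1}{l}x^{-k-l}y^{l-k}(1+u)^{2l-k-1}.$$
Let $k\ge1$. A constant term can only come from a power $u^m$ with $pm=k+l$ and $qm=k-l$. Then $m\ge1$, and the integer $2l-k=(p-3q)m/2$ lies in $[1,m]$. So $(1+u)^{2l-k-1}$ is a polynomial of degree less than $m$, and it does not contain $u^m$. ∎

Here $N=p+q\geq5$, so these examples are not of types 2–5. They are not of type 1 in any linear coordinates either. In that type the factor of Theorem 2(c) divides $H$, whereas here the factor is $x$, which does not.

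## 6. Proof of Theorem 4

Sufficiency is clear in both parts. A real isochronous center is nondegenerate [CD], so $H_2$ is definite. The real ovals represent $\gamma_h$, so $T$ is real and nonzero. By Proposition 5,
$$\text{some corner }P\text{ has }\rho_P\notin\mathbb R.\tag{7}$$
In real linear coordinates $H$ contains both $x^2$ and $y^2$. Hence $d>1$ unless $H$ is quadratic.

**Lemma 11.** *Let $H=Cy^2+By+A$ be real, with an isochronous center at the origin. If every root of $C$ of multiplicity at least $3$ is real, then $C$ is constant and $H=C(y+\phi(x))^2+\kappa x^2$.*

*Proof.* In Lemma 9, $R^2$ is negative at small real $x\neq0$. So $iR$ is a real polynomial, and $R^2\le0$ on $\mathbb R$.

If $\deg C\ge2$, Lemma 9(c) gives a real point $x_0$ at which $C$ vanishes to higher order than $R^2$. Then $B^2=R^2+4AC$ is negative at nearby real points, which is absurd.

If $\deg C=1$, Lemma 8 shows that $H_2$ is indefinite. So $C$ is constant, and Lemma 8 gives the formula. ∎

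### Part (a)

Assume $H$ is not quadratic, and use real prepared coordinates. Choose $X$ so that $x/y$, and the monomials $x^py^q$ for all edge directions $(p,q)$ of $\Delta$, have no indeterminacy on the boundary. Take $P\in E$ as in (7). Lemma 6 gives a weight to which Lemma 7 applies.

If $\mu=2$, Lemma 11 applies. After a linear change, $\phi$ is a monomial as in Section 5, and we are done.

Suppose $\mu=3$. In (3) the $f_k$ are real, and $u_0$ is real by uniqueness. On $E$ we have $(z,u)=(0,u_0)$, by Lemma 6. Moreover
$$\Theta=\frac{dz\wedge du}{NuF(z,u)} .$$
Thus $(2\pi i)^2\rho_P$ is the integral of this form over the image $\tau$ of a small torus $|a|=\epsilon_1$, $|b|=\epsilon_2$. The cycle $\tau$ lies in an arbitrarily small neighborhood of $(0,u_0)$ and avoids $F=0$. There are three cases.

* *$f_1(u_0)\ne0$.* Then $F$ is a local coordinate. The local complement of $F=0$ has no second homology, so $\rho_P=0$.

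* *$f_1$ has a simple zero at $u_0$.* Then $F=\xi\eta$ in local coordinates whose Jacobian at $(0,u_0)$ is $\pm f_1'(u_0)$. The second homology of the local complement is generated by the coordinate torus. So $\rho_P$ is an integer multiple of the real number $1/(Nu_0f_1'(u_0))$.

* *$f_1$ vanishes to order at least two at $u_0$.* Put $\xi=u-u_0$ and write
$$F=\xi^3F_0+z\xi^2F_1+z^2F_2,$$
with polynomials $F_k$ and $F_0(0,u_0)\ne0$. Since $v(H)<0$ and $v(x)\ge0$, we have $v(F)<-2v(y)\le2v(z)$. This forces $3v(\xi)<2v(z)$, so $z/\xi$ and $z^2/\xi^3$ vanish along $E$. For $\epsilon_1\ll\epsilon_2$, both are small on the torus and $\xi\neq0$ there. The homotopy $(\sigma z,u)$, $0\le\sigma\le1$, therefore moves $\tau$ into the line $z=0$ without meeting $F=0$. Hence $\rho_P=0$.

Each case contradicts (7). ∎

### Part (b)

Suppose there is a counterexample. Choose one of minimal degree $n$, so that $3\le n\le7$, and use real prepared coordinates. Apply Theorem 2(a) and Lemma 7. Lemma 11 excludes $\mu=2$, so $\mu\ge3$.

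**The case $q=-1$.** By (2) and $j\ge\mu$, we have $\mu=3$, $p=2$, and $(i,j)\in\{(0,3),(1,3),(0,4)\}$. Since $\deg f\le4$, the triple root is unique and hence real. So $(y-\lambda x^2)^3$ divides $H_w$ for some real $\lambda\ne0$.

Put $\tilde H=H(x,y+\lambda x^2)$, which is again a counterexample. Its terms of top $(1,2)$-weight $i+2j$ are divisible by $y^3$. Therefore $\deg\tilde H\le i+2j-1$. If $j=3$, this is less than $i+6\le n$, contradicting minimality.

If $(i,j)=(0,4)$, then $n=7$ and $H_w=cy(y-\lambda x^2)^3$. So $\tilde H$ is $cy^3(y+\lambda x^2)$ plus terms of weight at most $7$. By minimality it contains $x^7$. Its polygon then has vertices $(0,0),(0,4),(2,3),(7,0)$, and both outer edges have lattice length one. This contradicts Theorem 2(a).

**The case $q\ge0$.** Inequality (2) forces $(p,q)=(1,0)$. Thus $H$ has degree $j=d_w\geq2$ in $y$. Its leading coefficient has degree at most $7-j$ and has a root of multiplicity greater than $j$. Such a root is unique, hence real, and $j\le3$. Lemma 11 excludes $j=2$.

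So $j=3$. After a real translation of $x$, which moves the center away from the origin, and a rescaling,
$$H=x^4y^3+C_2(x)y^2+C_1(x)y+C_0(x).$$
From now on $\Delta$ refers to these coordinates. Consider a weight $w=(\alpha,\beta)$ with $n_w>0$.

* If $\alpha\ge0$, the point $(4,3)$ gives $d_w\ge3$. The corresponding face of $\Delta$ is not a horizontal edge, so $\mu_w\le3$.
* If $\alpha<0$, the face lies in $0\le i\le4$. If it is an edge, its primitive direction $(p,q)$ has $p>q\ge1$. So $\mu_w\le2$.

Take $P\in E$ as in (7). Lemma 6 and these bounds show that its weight has $\alpha<0$ and $d_w<2$. In particular $d<2$.

Since $\alpha<0$, the morphism $x:X\to\mathbb P^1$ vanishes on $E$ and is finite near $P$. For large real $h$, consider the puncture of $L_h$ near $P$ with $a=h^{-1/m}>0$. There $x$ is finite and $y=\infty$, so $x=0$.

The residue of $\omega$ at this puncture is a convergent Laurent series in $a$ with nonreal constant term. It is therefore nonreal for all large real $h$. Hence the puncture differs from its complex conjugate, which also lies over $x=0$. Since $x$ has degree three on $L_h$, both punctures are unramified. Thus
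$$H-h=x^4(y-y_1)(y-y_2)(y-y_3),\qquad y_1,y_2,y_3\in\mathbb C((x)),$$
where $y_1$ and $y_2$ have poles of the same order $k\ge1$. As $h\ne C_0(0)$, we have $\operatorname{ord}y_3=2k-4$.

If $k=1$, then $C_2=-x^4(y_1+y_2+y_3)$ has order $2$. So $(2,2)\in\Delta$.

If $k\ge2$, then $C_1=x^4(y_1y_2+y_1y_3+y_2y_3)$ has order $4-2k$. So $k=2$ and $(0,1)\in\Delta$. The midpoint $(2,2)$ of $(0,1)$ and $(4,3)$ again lies in $\Delta$.

Both conclusions contradict $d<2$. This proves (b). A sum of two squares of real polynomials has even degree, so $\deg H=7$ is impossible. This gives the last assertion of the theorem. ∎

**Sharpness.** Nontrivial isochronous centers quadratic in $y$ were first constructed in [CMV]. An example of this kind with $\deg H=8$ is
$$H=x^2+2x^2(1+x^2)y+(1+x^2)^3y^2 .$$
Here $R=2ix(1+x^2)$, so (4) is constant by the computation for type 4. On the unbounded curve $y=-x^2/(1+x^2)^2$ we have $H=x^2/(1+x^2)<1$. Hence $H$ is not proper on $\mathbb R^2$, and it is not of the form in Theorem 4(b).
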